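\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\agr}{\operatorname{agr}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{The Stability Threshold of MAP Inference in Potts Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much stability is needed for efficient exact MAP inference in
ferromagnetic Potts models, a problem also known as uniform metric labeling. An instance
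is $\gamma$-stable, in the sense of Bilu and Linial, if one labeling is the unique optimum
however the edge weights are increased by factors of at most $\gamma$. Lang, Sontag, and
Vijayaraghavan [2018] showed that stability $2$ is enough, by way of either the standard
LP relaxation or the $\alpha$-expansion heuristic. This left open whether some other
algorithm could do with less.

We show that none can. For every fixed $\gamma<2$, no polynomial-time algorithm solves
$\gamma$-stable instances unless NP has randomized quasi-polynomial time algorithms. The
lower bound places no restriction on how the algorithm works or on what it does with
unstable inputs. More generally, for Potts potentials on sets of at most $r$ variables the
threshold is $r$: expansion moves find the optimum in polynomial time when $\gamma>r$, and
the problem is hard when $\gamma<r$. The proof combines a label cover instance whose
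soundness error is small relative to the distance from its unique solution with a sharp
inequality for allocating an item among independent bidders.
\end{abstract}

\section{Introduction}

Graph-cut heuristics often return optimal or nearly optimal solutions to the labeling
problems of computer vision, even though these problems are NP-hard. A possible
explanation is that practical inputs have an optimum that stands out clearly. The weights
in such an input are only rough estimates, so an optimum worth computing should survive
moderate changes to them. Bilu and Linial \cite{BL12} turned this thought into the notion
of a \emph{stable} instance. For each optimization problem it raises a quantitative
question: how much stability makes the problem tractable?

We answer this question for MAP inference in ferromagnetic Potts models. An instance of
\emph{order $r$} consists of a vertex set $V$, a set $L$ of $k$ labels, integer node costs
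$c(v,\alpha)\ge 0$, and a family $E$ of subsets of $V$ of size at most $r$, called edges,
with integer weights $w_e\ge0$. A labeling $g:V\to L$ \emph{cuts} an edge if it is not
constant on it. The goal is to minimize
\[
\cost(g)=c(g)+\sum_{e\text{ cut by }g}w_e,
\qquad\text{where } c(g)=\sum_{v\in V}c(v,g(v)).
\]
The case $r=2$ is the usual Potts model, or the uniform metric labeling problem of
Kleinberg and Tardos \cite{KT02}. Larger $r$ gives the higher-order Potts models of
Kohli, Kumar, and Torr \cite{KKT07}. We treat $r\ge2$ as a constant.

\begin{definition}[Stability \cite{BL12,LSV18}]
Let $\beta,\gamma\ge1$. An instance is \emph{$(\beta,\gamma)$-stable} if some labeling
$g^*$ is the unique optimum for all real weights $w'$ with
$w_e/\beta\le w'_e\le\gamma w_e$ for every $e\in E$. Node costs are not perturbed. We
write \emph{$\gamma$-stable} for $(1,\gamma)$-stable.
\end{definition}

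An algorithm \emph{solves} a class of stable instances if it outputs $g^*$ on each of them.
It may behave arbitrarily on other inputs.

\subsection{Previous work}

For $r=2$, a factor-$2$ approximation is achieved by the $\alpha$-expansion local search
of Boykov, Veksler, and Zabih \cite{BVZ01} and by the LP rounding of \cite{KT02}.
Manokaran, Naor, Raghavendra, and Schwartz \cite{MNRS08} showed that this factor is
optimal under the Unique Games Conjecture, a proof of which was recently announced
\cite{OAI26}. Hardness of approximation says nothing about stable instances, because the
instances produced by such reductions need not be stable.

Lang, Sontag, and Vijayaraghavan \cite{LSV18} proved that the LP is integral on
$(2,1)$-stable instances and that $\alpha$-expansion can stop only at the optimum on
$(1,2)$-stable instances. Later papers extended these guarantees to instances with stable
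blocks \cite{LSV19} and to noisy versions of stable instances \cite{LRSV21}, and showed
that every local optimum of $\alpha$-expansion is a global optimum of a perturbed instance
\cite{LSV21}. All of this work builds on the factor $2$. For the related Multiway Cut
problem the required stability was lowered from $4$ \cite{MMV14} to $2-2/k$ \cite{AMM17}.

Lower bounds are scarcer. Several of them \cite{MMV14,AMM17} concern only \emph{robust}
algorithms, which must never return a wrong answer even on an unstable input. Against
general algorithms, hardness is known for stable Max $k$-Cut \cite{MMV14} and, assuming
that planted cliques are hard to find, for stable Independent Set \cite{AABCD19}. Closest
to our result is that of Friggstad, Khodamoradi, and Salavatipour \cite{FKS19}. They
combined isolation \cite{VV86} with strong PCPs \cite{DGG19,Par21} and reductions that
preserve stability, and obtained hardness of $(1+\epsilon_0)$-stable Euclidean $k$-means
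for a small constant $\epsilon_0$. We know of no earlier lower bound against general
algorithms for stable Potts models.

\subsection{Our Results}

Let $\mathrm{RQP}$ be the class of languages decidable with one-sided error in randomized
time $2^{\polylog n}$. The threshold is given by the following two theorems, of which the
second is our main result.

\begin{theorem}\label{thm:alg}
For fixed $r\ge2$ and $\gamma>r$, $\gamma$-stable Potts instances of order $r$ can be
solved in polynomial time by repeatedly making the best expansion move.
\end{theorem}

\begin{theorem}\label{thm:hard}
For fixed $r\ge2$ and $1\le\gamma<r$, no polynomial-time algorithm solves $\gamma$-stable
Potts instances of order $r$ unless $\mathrm{NP}\subseteq\mathrm{RQP}$. This holds even if
all edges have the same weight and node costs take only two values.
\end{theorem}

Theorem~\ref{thm:alg} is a short extension of the analysis in \cite{BVZ01,LSV18}. For the
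usual Potts model we obtain a complete classification in both stability parameters.

\begin{corollary}\label{cor:two}
Fix rational $\beta,\gamma\ge1$ and assume $\mathrm{NP}\not\subseteq\mathrm{RQP}$. Then
$(\beta,\gamma)$-stable Potts instances of order $2$ can be solved in polynomial time if
and only if $\beta\gamma\ge2$.
\end{corollary}

The assumption $\mathrm{NP}\not\subseteq\mathrm{RQP}$ is stronger than
$\mathrm{NP}\ne\mathrm{RP}$. We need it because our reduction has quasi-polynomial size.
The number of labels in our hard instances grows with the input.

\medskip\noindent\textbf{Hardness Reduction Techniques:}
In the hard instances each vertex has a list of allowed labels, and each list contains
exactly one ``true'' label. Edges join vertices that could share a label. Up to lower-order
terms, a label that is taken by a $\mu$ fraction of the vertices allowing it keeps weight
$\mu^r$ uncut. Every true label has $\mu=1$ in the planted labeling. False labels compete
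for vertices as if they were placed on the lists independently. The best one can do with
them is to rank them and let each vertex take its highest-ranked label, as in the rounding
of \cite{KT02}. This recovers a fraction $\int_0^\infty e^{-rt}\,dt=1/r$ of the planted
uncut weight, which is where the threshold comes from.

Stability demands the factor $r$ for \emph{every} competing labeling, including those
that change a vanishing fraction of the vertices. So every error term must be small
compared with the size of the change, and the additive soundness guarantee of an ordinary
PCP is not enough. Strong PCPs give relative guarantees, but those used in \cite{FKS19}
lose an unspecified constant factor. We build a label cover instance with a relative
guarantee and arbitrarily small error. We then prove an allocation inequality that accounts
exactly for any mixture of true and false labels.

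\medskip\noindent\textbf{Outline of the paper:}
Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}. Section~\ref{sec:road} states the
properties of label cover that we need, and Section~\ref{sec:game} establishes them.
Section~\ref{sec:potts} reduces to the Potts model and proves Theorem~\ref{thm:hard} and
Corollary~\ref{cor:two}.

\section{Solving Instances Above the Threshold}\label{sec:alg}

We first restate stability in a form used throughout the paper. Fix a labeling $g^*$. For
another labeling $g$, let $\gain(g)$ be the weight of the edges cut by $g^*$ but not by
$g$, and let $\loss(g)$ be the weight of the edges cut by $g$ but not by $g^*$. The
perturbation most favourable to $g$ multiplies the former edges by $\gamma$ and leaves the
latter alone. So the instance is $\gamma$-stable with optimum $g^*$ if and only if
\begin{equation}\label{eq:stable}
c(g)-c(g^*)+\loss(g)>\gamma\cdot\gain(g)\qquad\text{for all }g\ne g^*.
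\end{equation}

An \emph{expansion} of $g$ chooses a label $\alpha$ and a set $X\subseteq V$ and gives
label $\alpha$ to all of $X$. A cheapest expansion can be found in polynomial time
\cite{BVZ01,KKT07}. To see this, fix $\alpha$. An edge $e$ is uncut after the move either
if $e\setminus g^{-1}(\alpha)\subseteq X$, or if $g$ has a constant value other than
$\alpha$ on $e$ and $X\cap e=\emptyset$. These two conditions exclude each other and each
has a supermodular indicator. The new cost is therefore a submodular function of $X$, which
can be minimized in polynomial time \cite{GLS81}.

\begin{algorithm}[h]
\caption{Best-Expansion Local Search}\label{alg:exp}
\begin{algorithmic}
\State start from an arbitrary labeling $g$
\While{some expansion of $g$ is cheaper than $g$}
\State replace $g$ by its cheapest expansion
\EndWhile
\State \Return $g$
\end{algorithmic}
\end{algorithm}

\subsection{The Test Moves}

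For each label $\alpha$, let $g_\alpha$ be the expansion of $g$ with label $\alpha$ and
$X=(g^*)^{-1}(\alpha)$. These are the test moves of \cite{BVZ01}.

\begin{lemma}\label{lem:moves}
$\sum_{\alpha\in L}(\cost(g_\alpha)-\cost(g))\le c(g^*)-c(g)-\loss(g)+r\cdot\gain(g)$.
\end{lemma}
\begin{proof}
The changes in node cost add up to $c(g^*)-c(g)$. An edge not cut by $g^*$ is touched by
just one move, and that move leaves it uncut. It contributes $-w_e$ if $g$ cuts it and $0$
otherwise. An edge cut by $g^*$ is touched by at most $r$ moves. It contributes at most
$rw_e$ if $g$ does not cut it and at most $0$ otherwise.
\end{proof}

\subsection{Polynomial-Time Convergence}

As in \cite{FKS19}, taking the best move shrinks the distance to the optimal cost
geometrically.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $g\ne g^*$ and $\Delta=\cost(g)-\cost(g^*)=c(g)-c(g^*)+\loss(g)-\gain(g)$. By
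\eqref{eq:stable}, $\gain(g)<\Delta/(\gamma-1)$. The right side in Lemma~\ref{lem:moves}
equals $-\Delta+(r-1)\gain(g)$, which is at most $-\Delta(\gamma-r)/(\gamma-1)$. Hence
each iteration of Algorithm~\ref{alg:exp} multiplies $\Delta$ by at most
$1-\frac{\gamma-r}{k(\gamma-1)}$. Since $\Delta$ is a nonnegative integer, it reaches $0$
after $O\big(\frac{k(\gamma-1)}{\gamma-r}\log(2+\Delta_0)\big)$ iterations, where $\Delta_0$
is its initial value. At that point $g=g^*$.
\end{proof}

\section{Roadmap of the Reduction for Theorem~\ref{thm:hard}}\label{sec:road}

We start from the theorem of Valiant and Vazirani \cite{VV86}. It maps a SAT instance, in
randomized polynomial time, to a list of 3CNF formulas. If the instance is unsatisfiable,
so are all the formulas. Otherwise, with probability at least $1/2$, one of them has
exactly one satisfying assignment. The rest of our reduction is deterministic. Below, $n$
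is the number of variables of such a formula $\varphi$, and $o(1)$ refers to $n\to\infty$.

The intermediate problem is a form of label cover.

\begin{definition}[Game]
A \emph{game} consists of an alphabet $\F$ of size $p$ and finite sets $U$ of
\emph{points}, $Q$ of \emph{questions}, and $T$ of \emph{positions}. Each question $q$ has
a map $\pi_q:T\to U$ and a set of \emph{valid answers} $a:T\to\F$. The set of
\emph{incidences} at a point $u$ is $I_u=\{(q,\tau)\in Q\times T:\pi_q(\tau)=u\}$.
\end{definition}

\begin{definition}[Popular values]
Let $\delta\in(0,1)$ and let $H$ be a set of pairs $(q,a)$ of questions and answers. A pair
$(u,\sigma)\in U\times\F$ is \emph{popular} if, for more than a $\delta$ fraction of the
incidences $(q,\tau)\in I_u$, some $(q,a)\in H$ has $a(\tau)=\sigma$. We write
\[
b(q,a)=\Pr_{\tau\in T}\big[(\pi_q(\tau),a(\tau))\text{ is popular}\big].
\]
\end{definition}

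\begin{theorem}\label{thm:game}
Given $\varphi$, one can construct in time $2^{\polylog n}$ a game with
$2\le p\le\polylog n$ and the following properties.
\begin{enumerate}
\item[(G1)] All sets $I_u$ have the same size $D=|Q||T|/|U|$, and $p^2|U|/|Q|=o(1)$.
\item[(G2)] Two distinct valid answers to a question agree on at most a $\kappa=o(1)$
fraction of $T$.
\end{enumerate}
Suppose $\varphi$ has exactly one satisfying assignment. Then there is a table
$P^*:U\to\F$, from which the assignment can be read off, with two further properties.
\begin{enumerate}
\item[(G3)] The \emph{true} answer $a_q^*=P^*\circ\pi_q$ is valid for every $q$. We call
all other valid answers \emph{false}.
\item[(G4)] Fix $\delta\in(0,1)$ and let $n$ be large enough in terms of $\delta$. Let $H$
be a set of pairs $(q,a)$ with $a$ false, such that $|H|\le|Q|/\delta$ and each question
occurs in at most $p/\delta$ pairs. Then $\sum_{(q,a)\in H}b(q,a)\le2\delta^2|H|$.
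\end{enumerate}
\end{theorem}

The point of (G4) is that its bound is proportional to $|H|$, however small $H$ may be. In
Section~\ref{sec:potts} we turn the game into a Potts instance that is $\gamma$-stable and
whose optimum reveals $P^*$.

\section{Reduction From Unambiguous 3SAT to Label Cover}\label{sec:game}

This section proves Theorem~\ref{thm:game}. The ingredients are standard: the
arithmetization of Babai, Fortnow, and Lund \cite{BFL91}, the linearization operator of
Shen \cite{She92}, and a low-degree test. We arrange them so that the whole proof string
is determined by the assignment.

For $f:\F^N\to\F$ and a line $\ell$, let $\agr_f(\ell)$ be the largest fraction of $\ell$
on which $f$ agrees with a univariate polynomial of degree at most $d$. We use the
following form of the line-versus-point test of Arora and Sudan \cite{AS03}. It follows
from the multivariate low-degree test of Harsha, Kumar, Saptharishi, and Sudan
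\cite{HKSS24} by setting their parameter $\epsilon_0$ to $\eta$.

\begin{theorem}[\cite{HKSS24}]\label{thm:ldt}
For every $\eta>0$ there is a constant $C_\eta$ with the following property. Let $\F$ be a
finite field with $|\F|\ge C_\eta d$ and let $f:\F^N\to\F$. If
$\Ex_\ell[\agr_f(\ell)]\ge3\eta$ for a uniformly random line $\ell$, then some polynomial
of total degree at most $d$ agrees with $f$ on at least a $2\eta$ fraction of $\F^N$.
\end{theorem}

\subsection{The Reduction}

We may assume $n=2^m$, after adding variables that are forced to be $0$. Index the
variables $z_i$ by $i\in\{0,1\}^m$. Repeating literals if necessary, write each clause as
``$z_{i_1}=b_1$ or $z_{i_2}=b_2$ or $z_{i_3}=b_3$''. For each $i$ add the trivial clause
``$z_i=0$ or $z_i=1$ or $z_i=1$''. Set $M=3m+3$ and $d=6M$. Let $\F$ be a prime field of
size $p\in[d^2,2d^2]$. Let $\hat\varphi$ be the multilinear polynomial in $M$ variables
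whose value at $(i_1,i_2,i_3,b_1,b_2,b_3)\in\{0,1\}^M$ is $1$ if the corresponding clause
is present and $0$ otherwise.

\medskip\noindent\textbf{Certificates.}
For $x\in\F^M$ and $b\in\{0,1\}$ write $x^b=(b,x_1,\dots,x_{M-1})$. Define two operators on
polynomials in $M$ variables:
\[
(\Lambda R)(x)=(1-x_M)R(x^0)+x_MR(x^1),\qquad(\Lambda_0R)(x)=R(x^0).
\]
A \emph{certificate} is a tuple of polynomials $B_0,\dots,B_M,C_0,\dots,C_M$ satisfying
the identities
\begin{align}
&B_j=\Lambda B_{j-1}\ \ (1\le j\le m),\qquad
B_j=\Lambda_0B_{j-1}\ \ (m<j\le M),\qquad B_M=B_0,\label{eq:B}\\
&C_0=\hat\varphi\cdot(B_M-x_{M-2})(B_{M-m}-x_{M-1})(B_{M-2m}-x_M),\label{eq:C0}\\
&C_j=\Lambda C_{j-1}\ \ (1\le j\le M),\qquad C_M=0.\label{eq:C}
\end{align}
To combine its $t=2M+2$ polynomials $R_1,\dots,R_t$ into one, fix distinct
$h_1,\dots,h_t\in\F$. The \emph{bundle} of the tuple is the unique polynomial $P(x,y)$ that
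has degree less than $t$ in $y$ and satisfies $P(x,h_j)=R_j(x)$ for all $j$.

The \emph{check at $x$} reads the three univariate polynomials $P(x,\cdot)$,
$P(x^0,\cdot)$, and $P(x^1,\cdot)$. It accepts if $P(x,\cdot)$ has degree less than $t$ and
\eqref{eq:B}--\eqref{eq:C} hold at $x$ when $R_j$ is interpreted as $P(\cdot,h_j)$.

\medskip\noindent\textbf{The game.}
Let $U=\F^{M+1}$ and $Q=\F^M\times U^4$. For $q=(x,v_1,\dots,v_4)$ define the affine map
$\pi_q:\F^7\to U$ by
\[
\pi_q(\tau)=(x,0)+\tau_1(x^0-x,0)+\tau_2(x^1-x,0)+\tau_3(\mathbf 0,1)
+\sum_{j=1}^4\tau_{3+j}v_j .
\]
Call $(\tau_4,\dots,\tau_7)$ the \emph{tail} of $\tau$, and let $T$ be the set of $\tau$
with nonzero tail. An answer is a polynomial $a$ on $\F^7$ of total degree at most $d$. It
is valid if the check at $x$ accepts when given
\[
a(0,0,\cdot,\mathbf 0),\qquad a(1,0,\cdot,\mathbf 0),\qquad a(0,1,\cdot,\mathbf 0).
\]
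Thus, for $P$ of degree at most $d$, the answer $P\circ\pi_q$ is valid if and only if $P$
passes the check at $x$. Each question has at most $p^{(d+1)^7}$ answers, so the game can
be written down in time $2^{\polylog n}$.

For fixed $\tau\in T$ and uniform $q$, the point $\pi_q(\tau)$ is uniform in $U$. Together
with $|Q|\ge|U|^4$ this gives (G1). If $\tau,\tau'\in T$ have linearly independent tails,
then $\pi_q(\tau)$ and $\pi_q(\tau')$ are independent. Two uniform positions have dependent
tails with probability $(p-1)/(p^4-1)\le p^{-3}$. Finally, $T$ contains at least half of
$\F^7$, so the Schwartz--Zippel lemma gives (G2) with $\kappa=2d/p$.

\subsection{Completeness Analysis}

\begin{claim}\label{clm:cert}
Certificates are in one-to-one correspondence with satisfying assignments, via
$z_i=B_0(i,\mathbf 0)$. The bundle of a certificate has total degree at most $d$.
\end{claim}
\begin{proof}
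Let $\chi_b$ be the multilinear polynomial that indicates the Boolean point $b$. Induction
on $j$ shows
\[
(\Lambda^jR)(x)=\sum_{b\in\{0,1\}^j}\chi_b(x_{M-j+1},\dots,x_M)\,R(b,x_1,\dots,x_{M-j}).
\]
In particular, $\Lambda^MR$ is the multilinear extension of $R$ restricted to $\{0,1\}^M$.
So \eqref{eq:C} can be satisfied if and only if $C_0$ vanishes on $\{0,1\}^M$. In the same
way, the recurrences in \eqref{eq:B} give, for $m\le j\le M$,
\[
B_j(x)=\sum_{b\in\{0,1\}^m}\chi_b(x_{M-j+1},\dots,x_{M-j+m})\,
B_0(b,0^{j-m},x_1,\dots,x_{M-j}).
\]
Hence $B_M=B_0$ if and only if $B_0(x)=A(x_1,\dots,x_m)$ for a multilinear polynomial $A$.
In that case $B_j(x)=A(x_{M-j+1},\dots,x_{M-j+m})$ for $j\ge m$, and \eqref{eq:C0} reads
\[
C_0(i_1,i_2,i_3,b_1,b_2,b_3)
=\hat\varphi(i_1,i_2,i_3,b_1,b_2,b_3)\prod_{l=1}^3(A(i_l)-b_l).
\]
This vanishes on $\{0,1\}^M$ exactly when the values $z_i=A(i)$ satisfy every clause. The
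trivial clauses force these values to be Boolean. They determine $A$, and $A$ determines
the whole certificate.

Each $B_j$ has degree at most $m$, and $C_0$ has degree at most $2M$. Each application of
$\Lambda$ adds at most one to the degree. So the bundle has degree at most $3M+t-1\le d$.
\end{proof}

From now on $\varphi$ has exactly one satisfying assignment, and $P^*$ is the bundle of its
certificate. It passes every check, which proves (G3).

\subsection{Soundness Analysis}

\begin{claim}\label{clm:wrong}
A polynomial $P\ne P^*$ of total degree at most $d$ passes the check for at most a $4d/p$
fraction of all $x$.
\end{claim}
\begin{proof}
By Claim~\ref{clm:cert}, $P$ is not the bundle of a certificate. So either some $y^j$ with
$j\ge t$ has a nonzero coefficient in $P$, or one of \eqref{eq:B}--\eqref{eq:C} fails as a
polynomial identity. In both cases the check accepts only at roots of a fixed nonzero
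polynomial of degree at most $M+3d\le4d$.
\end{proof}

We first prove an additive soundness bound.

\begin{lemma}\label{lem:additive}
Let $f:U\to\F$, let $Q'\subseteq Q$, and choose a false answer $a_q$ for each $q\in Q'$.
Then, uniformly over all these choices,
\[
\Pr_{q\in Q,\,\tau\in T}\big[q\in Q'\text{ and }a_q(\tau)=f(\pi_q(\tau))\big]=o(1).
\]
\end{lemma}
\begin{proof}
Fix $\eta>0$. Let $\mathcal P$ be the set of polynomials of degree at most $d$ that agree
with $f$ on at least an $\eta$ fraction of $U$. Two of them agree on at most a $d/p=o(1)$
fraction, so inclusion--exclusion gives $|\mathcal P|\le2/\eta$ for large $n$. Let
$\Omega\subseteq U$ be the set of points where $f$ agrees with some member of $\mathcal P$.

Suppose first that the event occurs with $\pi_q(\tau)\in\Omega$. Then
$a_q(\tau)=P(\pi_q(\tau))$ for some $P\in\mathcal P$. If $a_q=P\circ\pi_q$, then $P\ne P^*$
and $P$ passes the check of $q$, because $a_q$ is a false answer. If $a_q\ne P\circ\pi_q$,
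the two agree on at most a $\kappa$ fraction of $T$. By Claim~\ref{clm:wrong}, this case
has probability at most $|\mathcal P|(4d/p+\kappa)=o(1)$.

For the remaining case, let $f'$ equal $f$ outside $\Omega$ and equal $y^{d+1}$ on
$\Omega$, where $y$ is the last coordinate. A polynomial of degree at most $d$ agrees with
$f'$ on less than an $\eta$ fraction of $U$ outside $\Omega$, and on at most a $(d+1)/p$
fraction of $U$ inside it. By Theorem~\ref{thm:ldt}, $\Ex_\ell[\agr_{f'}(\ell)]<3\eta$ for
large $n$.

Now choose $q$ uniformly, and choose $\tau,\tau'\in T$ uniformly subject to having
independent tails. Then $\tau$ is uniform in $T$. Given $q$, $\tau'$, and the line
$\{\tau+s\tau':s\in\F\}$, the position $\tau$ is uniform on that line. The image of the
line under $\pi_q$ has a uniform base point and an independent uniform direction, which is
zero with probability $1/|U|$. The restriction of $a_q$ to the line has degree at most
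$d$. Therefore
\[
\Pr[q\in Q'\text{ and }a_q(\tau)=f'(\pi_q(\tau))]\le\Ex_\ell[\agr_{f'}(\ell)]+1/|U|.
\]
In total the event has probability at most $3\eta+o(1)$, and $\eta$ was arbitrary.
\end{proof}

To make the bound relative, we use Lemma~\ref{lem:additive} when there are many popular
pairs and a variance bound when there are few.

\begin{proof}[Proof of (G4)]
Let $s(u)$ be the number of $\sigma$ for which $(u,\sigma)$ is popular, and let
$\rho=\Ex_u[s(u)]$. At each point $u$, the quantity $\delta s(u)$ is at most the average,
over $(q,\tau)\in I_u$, of the number of pairs of $H$ with question $q$. Averaging over
$u$ gives
\[
\rho\le\frac{|H|}{\delta|Q|}\le\delta^{-2}.
\]
Put $\theta=\delta^2$ and call $(q,a)\in H$ \emph{rich} if $b(q,a)\ge\theta$. We show that
there are at most $o(1)\cdot\rho|Q|$ rich pairs. For large $n$ this is at most $\theta|H|$,
and then $\sum_Hb(q,a)\le2\theta|H|$ as required.

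Let $\bar s(q)=\Ex_\tau[s(\pi_q(\tau))]$, whose mean over $q$ is $\rho$. Positions with
independent tails contribute no covariance, so
\[
\operatorname{Var}(\bar s)\le p^{-3}\,\Ex_u[s(u)^2]\le p^{-2}\rho .
\]
Call $q$ \emph{typical} if $\bar s(q)\le\rho+\theta/2$. By Chebyshev's inequality, at most
a $4\rho/(p\theta)^2$ fraction of the questions are not typical. Each occurs in at most
$p/\delta$ pairs of $H$, so they account for at most $o(1)\cdot\rho|Q|$ pairs. We count the
rich pairs with typical questions in two cases.

\medskip\noindent\textbf{Case 1:} $\rho<\theta/2$.
A typical question has $b(q,a)\le\bar s(q)<\theta$ for all $a$, so it is in no rich pair.

\medskip\noindent\textbf{Case 2:} $\rho\ge\theta/2$.
A typical question $q$ has $\bar s(q)\le S:=\delta^{-2}+1$. Consider the pairs
$(\tau,\sigma)$ with $(\pi_q(\tau),\sigma)$ popular. There are at most $S|T|$ of them. The
graph of each rich answer to $q$ contains at least $\theta|T|$ of them, and two graphs
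share at most $\kappa|T|$. If $q$ has $j$ rich answers, then $j\theta-j^2\kappa\le S$. For
large $n$ this fails at $j=\lceil2S/\theta\rceil$. So the number of rich answers to $q$ is
bounded by a constant depending on $\delta$.

Let $Q'$ be the set of typical questions with a rich answer, and choose one such answer
$a_q$ for each. Let $f(u)$ be a uniformly random popular value at $u$, or an arbitrary
value if there is none. For $q\in Q'$, the Cauchy--Schwarz inequality gives
\[
\Pr_{f,\tau}[a_q(\tau)=f(\pi_q(\tau))]\ge\frac{b(q,a_q)^2}{\bar s(q)}\ge\frac{\theta^2}{S}.
\]
Lemma~\ref{lem:additive} now implies $|Q'|=o(|Q|)$. So these questions have $o(|Q|)$ rich
pairs in all. This is $o(1)\cdot\rho|Q|$ because $\rho\ge\theta/2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:game}.

\section{Reduction From Label Cover to Stable Potts Models}\label{sec:potts}

\begin{theorem}\label{thm:red}
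Fix $r\ge2$ and $1\le\gamma<r$. The game of Theorem~\ref{thm:game} can be transformed in
time $2^{\polylog n}$ into a Potts instance of order $r$ with equal edge weights and two
node costs. If $\varphi$ has exactly one satisfying assignment and $n$ is large enough,
then the instance is $\gamma$-stable and $P^*$ can be read off from its optimum.
\end{theorem}

\subsection{The Reduction}

The vertices form a variant of Feige's partition systems \cite{Fei98}.

\medskip\noindent\textbf{Vertices.}
A \emph{site} is a pair $v=(u,\xi)$ of a point $u$ and a function $\xi:\F\to I_u$. It has
one \emph{slot} $(v,\sigma)$ for each $\sigma\in\F$. If $\xi(\sigma)=(q,\tau)$, we say that
the slot \emph{belongs to} $q$ and has position $\tau$. A site is \emph{proper} if its $p$
slots belong to distinct questions. The vertices of the instance are the proper sites.

\medskip\noindent\textbf{Labels.}
The labels are the pairs $(q,a)$ where $a$ is a valid answer to $q$. The label $(q,a)$ is
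\emph{allowed} at $(u,\xi)$ if $\xi(\sigma)=(q,\tau)$ and $a(\tau)=\sigma$ for some
$\sigma$ and $\tau$. At a proper site, an allowed label determines this slot. Allowed
labels have node cost $0$. All others have node cost $r\sum_ew_e+1$.

\medskip\noindent\textbf{Edges.}
Call an ordered $r$-tuple of slots belonging to $q$ \emph{clean} if its sites are proper
and no two of them have a question other than $q$ in common. Since $p\ge2$, these sites are
distinct. They form an edge of weight $r!$. Each edge arises from exactly $r!$ clean
tuples, so the weight of a set of edges is the number of its clean tuples.

\medskip
There are $|U|D^p$ sites, so the instance has size $2^{\polylog n}$. Put $Z=|T|D^{p-1}$ and
note that the number of sites equals $|Q|Z$. For each label $(q,a)$, exactly $Z$ slots
$(v,\sigma)$ belong to $q$ and satisfy $a(\tau)=\sigma$ at their position $\tau$. We also
record a collision bound. A question accounts for at most $|T|$ incidences in $I_u$, so
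\begin{equation}\label{eq:collide}
\Pr_{(q',\tau)\in I_u}[q'=q]\le|T|/D=|U|/|Q|\qquad\text{for all $u$ and $q$.}
\end{equation}

\subsection{Completeness Analysis}

The \emph{true slot} of a site $(u,\xi)$ is the one with $\sigma=P^*(u)$. Let $g^*$ give
each vertex the label $(q,a_q^*)$, where $q$ is the question of its true slot. This label
is allowed by (G3). A label with a true answer can be allowed only through the true slot,
so every other allowed label has a false answer. We call such labels \emph{false}.

By \eqref{eq:collide} and (G1), every point $u$ has a proper site. The label that $g^*$
gives to that site identifies the true slot, and hence $P^*(u)$.

\subsection{An Allocation Inequality}

In the next lemma, think of $X_j$ as the type of bidder $j$ and of $W_j$ as the event that
bidder $j$ receives an item. Inequality \eqref{eq:border} in the proof is the easy direction
of Border's characterization of reduced-form auctions \cite{Bor91}.

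\begin{lemma}\label{lem:alloc}
Let $X_0,\dots,X_l$ be independent random variables with finite ranges. Let
$W_0,\dots,W_l$ be pairwise disjoint events determined by them, and let
$Y_j=\Pr[W_j\mid X_j]$. If $\Pr[Y_j>0]\le\delta<1$ for every $j\ge1$, then
\[
r\sum_{j\ge1}\Ex[Y_j^r]\le(1-\delta)^{1-r}\big(1-\Ex[Y_0^r]\big).
\]
\end{lemma}
\begin{proof}
Put $\lambda=1/(1-\delta)$. Assume first that $X_0$ is constant, so that $Y_0$ is a number.
List the pairs $(j,x)$ with $j\ge1$ and $Y_j(x)>0$ in nonincreasing order of $Y_j(x)$. Lay
them out as consecutive intervals of $[0,\infty)$, giving $(j,x)$ length $\Pr[X_j=x]$. Let
$y(t)$ equal $Y_j(x)$ on the interval of $(j,x)$ and $0$ after the last interval. Then
$y$ is nonincreasing and $\int y^r=\sum_{j\ge1}\Ex[Y_j^r]$.

Let $t$ be an endpoint of an interval, and let $\beta_j\le\delta$ be the total length used
by index $j$ in $[0,t]$. The integral $\int_0^ty$ is the probability that, for some
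$j\ge1$, the event $W_j$ occurs and $(j,X_j)$ is listed before $t$. By independence and
the bound $1-\beta_j\ge e^{-\lambda\beta_j}$,
\begin{equation}\label{eq:border}
\int_0^ty\le1-\prod_{j\ge1}(1-\beta_j)\le1-e^{-\lambda t}.
\end{equation}
Since the events are disjoint, the integral is also at most $1-Y_0$. The function
$h(t)=\min\{1-Y_0,\,1-e^{-\lambda t}\}$ is concave and nondecreasing, while $\int_0^ty$ is
linear between endpoints and constant after the last one. Hence $\int_0^ty\le h(t)$ for
all $t\ge0$.

Let $z=h'$. By convexity, $y^r-z^r\le ry^{r-1}(y-z)$. The function $y^{r-1}$ is a
nonnegative combination of indicators of intervals $[0,t]$, so $\int y^{r-1}(y-z)\le0$.
Also $z(t)=\lambda e^{-\lambda t}$ while $e^{-\lambda t}>Y_0$, and $z(t)=0$ afterwards. Thus
\[
r\int y^r\le r\int z^r=\lambda^{r-1}(1-Y_0^r),
\]
which is the claim for constant $X_0$.

In general, condition on $X_0=x_0$ and let $Y_{j,x_0}=\Pr[W_j\mid X_j,X_0=x_0]$. For
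$j\ge1$ it is positive only where $Y_j$ is. So the special case gives
$r\sum_{j\ge1}\Ex[Y_{j,x_0}^r]\le\lambda^{r-1}(1-Y_0(x_0)^r)$. By independence, $Y_j$ is the
average of $Y_{j,x_0}$ over $x_0$. Averaging and applying Jensen's inequality finishes the
proof.
\end{proof}

\subsection{Stability Analysis}

We verify \eqref{eq:stable} for a labeling $g\ne g^*$. If $g$ uses a label that is not
allowed, then $c(g)-c(g^*)>r\sum_ew_e\ge\gamma\cdot\gain(g)$ and we are done. So assume $g$
uses only allowed labels. We must show $\loss(g)>\gamma\cdot\gain(g)$. Fix a constant
$\delta\in(0,1)$ small enough that
\begin{equation}\label{eq:delta}
\gamma\big((1-\delta)^{1-r}+4r^2\delta\big)<r.
\end{equation}

Under $g$, each proper site \emph{chooses} a label and the slot through which that label is
allowed. For the analysis, let each improper site choose its true slot, together with the
label consisting of that slot's question and true answer. Call a site \emph{changed} if it
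chooses a false label. Changed sites are proper.

For a label $s=(q,a)$ and a position $\tau$, take a uniform site $(u,\xi)$ with
$u=\pi_q(\tau)$ and $\xi(a(\tau))=(q,\tau)$. Let $\nu_s(\tau)$ be the probability that it
chooses the slot $a(\tau)$ and the label $s$. Let $\mu_s=\Ex_\tau[\nu_s(\tau)]\in[0,1]$.
Exactly $\mu_sZ$ sites choose $s$. For the label $(q,a_q^*)$ we write $\nu_q^*$ and
$\mu_q^*$. Define
\[
\Phi=\frac1{|Q|}\sum_{s\text{ false}}\mu_s=\Ex_q[1-\mu_q^*],
\qquad
\Psi=\Ex_q\big[1-(\mu_q^*)^r\big].
\]
Both expressions for $\Phi$ give the fraction of sites that are changed. Hence
$0<\Phi\le\Psi\le1$.

\begin{claim}\label{clm:gain}
$\gain(g)\le Z^r\sum_{s\text{ false}}\mu_s^r$.
\end{claim}
\begin{proof}
Consider a clean tuple of slots of $q$ whose edge is not cut by $g$. Its sites have only
the question $q$ in common, so their common label $s$ has question $q$. They are proper, so
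each chooses its slot in the tuple. There are at most $(\mu_sZ)^r$ such tuples for each
$s$. If $s$ is not false, the sites are unchanged and $g^*$ does not cut the edge either.
\end{proof}

\begin{claim}\label{clm:loss}
$\loss(g)\ge(1-o(1))\,Z^r|Q|\,\Psi$.
\end{claim}
\begin{proof}
Exactly $Z$ true slots belong to a question $q$, and $\mu_q^*Z$ of them are at unchanged
sites. So $(1-(\mu_q^*)^r)Z^r$ ordered $r$-tuples of true slots of $q$ contain a changed
site. Each such tuple contributes to $\loss(g)$ unless it is of one of the following two
kinds.
\begin{itemize}
\item \emph{The tuple is not clean.} Fix an entry holding a changed site, which can be done
in $r(1-\mu_q^*)Z$ ways, and choose the other $r-1$ true slots uniformly. Call a slot
\emph{free} if it is a slot of one of these $r-1$ sites and is not the true one. The fixed
site is proper, so the tuple is clean unless some free slot belongs to the same question as
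another of the $rp$ slots. Given everything else, the incidence of a free slot is uniform
in some $I_u$. By \eqref{eq:collide}, the failure probability is at most
$\zeta=(rp)^2|U|/|Q|=o(1)$. So there are at most $r\zeta(1-\mu_q^*)Z^r$ tuples of this kind.

\item \emph{The tuple is clean and $g$ does not cut its edge.} Then all of its sites choose
one false label $s=(q,a)$ through their true slots. These slots have positions where $a$
agrees with $a_q^*$. By (G2) there are at most $\min\{\kappa,\mu_s\}Z$ such slots. So each
$s$ accounts for at most $\kappa\mu_sZ^r$ tuples.
\end{itemize}
Summing over $q$ gives $\loss(g)\ge Z^r|Q|\big(\Psi-(r\zeta+\kappa)\Phi\big)$, and
$\Phi\le\Psi$.
\end{proof}

It remains to compare the two bounds. This is the step that uses (G4).

\begin{lemma}\label{lem:main}
For large $n$,
$\displaystyle\frac r{|Q|}\sum_{s\text{ false}}\mu_s^r\le\big((1-\delta)^{1-r}+4r^2\delta\big)\Psi$.
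\end{lemma}
\begin{proof}
Let $H$ be the set of false labels with $\mu_s\ge\delta$. The other false labels satisfy
\begin{equation}\label{eq:light}
\sum_{s\text{ false},\ s\notin H}\mu_s^r\le\delta\,\Phi|Q|.
\end{equation}
We have $|H|\le\Phi|Q|/\delta\le|Q|/\delta$. A question has $pZ$ slots, so the values
$\mu_s$ of its labels add up to at most $p$. It therefore occurs in at most $p/\delta$
pairs of $H$, and (G4) applies.

For $s=(q,a)\in H$, call a position $\tau$ \emph{good} if $a(\tau)\ne a_q^*(\tau)$ and
$(\pi_q(\tau),a(\tau))$ is not popular. At most a $\kappa+b(q,a)$ fraction of the positions
are not good. By Jensen's inequality and $\nu_s\le1$,
\[
\mu_s^r\le\Ex_\tau[\nu_s(\tau)^r]
\le\Ex_\tau\big[\nu_s(\tau)^r\,\mathbf 1_{\tau\text{ good}}\big]+\kappa+b(q,a).
\]
For large $n$ we have $\kappa\le\delta^2$. Summing over $H$ and using (G4),
\begin{equation}\label{eq:heavy}
\sum_{s\in H}\mu_s^r\le
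\sum_{s\in H}\Ex_\tau\big[\nu_s(\tau)^r\,\mathbf 1_{\tau\text{ good}}\big]+3\delta\,\Phi|Q|.
\end{equation}

Now fix a point $u$ and take a uniform site $(u,\xi)$. The incidences $\xi(\sigma)$ are
independent and uniform in $I_u$. We apply Lemma~\ref{lem:alloc} with the following
bidders.
\begin{itemize}
\item Bidder $0$ has type $\xi(P^*(u))$ and wins if the site is unchanged. At the incidence
$(q,\tau)$ its conditional probability of winning is $Y_0=\nu_q^*(\tau)$.
\item Each $\sigma\ne P^*(u)$ is a bidder of type $\xi(\sigma)$. If $(u,\sigma)$ is
popular, it never wins. Otherwise it wins if the site chooses the slot $\sigma$ and a label
in $H$. In that case its conditional probability of winning at $(q,\tau)$ is
\[
Y_\sigma=\sum_{s=(q,a)\in H:\ a(\tau)=\sigma}\nu_s(\tau).
\]
This is positive for at most a $\delta$ fraction of $I_u$, because $(u,\sigma)$ is not
popular.
\end{itemize}
The winning events are disjoint, and $Y_\sigma^r$ is at least the sum of the $r$th powers
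of its terms. By (G1), a uniform incidence at a uniform point is a uniform element of
$Q\times T$. So averaging Lemma~\ref{lem:alloc} over $u$ gives
\[
\frac r{|Q|}\sum_{s\in H}\Ex_\tau\big[\nu_s(\tau)^r\,\mathbf 1_{\tau\text{ good}}\big]
\le(1-\delta)^{1-r}\big(1-\Ex_{q,\tau}[\nu_q^*(\tau)^r]\big)
\le(1-\delta)^{1-r}\,\Psi,
\]
where the last step is Jensen's inequality. By \eqref{eq:light} and \eqref{eq:heavy}, the
remaining terms add at most $4r\delta\Phi\le4r^2\delta\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
By Claim~\ref{clm:gain}, Lemma~\ref{lem:main}, and \eqref{eq:delta}, there is a constant
$\epsilon>0$, depending only on $r$ and $\gamma$, such that
$\gamma\cdot\gain(g)\le(1-\epsilon)Z^r|Q|\Psi$. Since $\Psi>0$, Claim~\ref{clm:loss} gives
$\loss(g)>\gamma\cdot\gain(g)$ for large $n$. None of the $o(1)$ terms depends on $g$. So
\eqref{eq:stable} holds and the instance is $\gamma$-stable with optimum $g^*$. We saw in
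the completeness analysis that $g^*$ determines $P^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose an algorithm solves $\gamma$-stable instances of order $r$ in polynomial time.
Given a SAT instance, apply the Valiant--Vazirani reduction. Formulas with a bounded number
of variables are solved directly. For each other formula, build the Potts instance of
Theorems~\ref{thm:game} and~\ref{thm:red}, run the algorithm within its time bound, and
decode the output as if it were $g^*$. Accept if this yields a satisfying assignment.

We never accept an unsatisfiable instance. For a satisfiable one, with probability at
least $1/2$ some formula has a unique satisfying assignment, and then we find it. The total
time is $2^{\polylog n}$, so $\mathrm{NP}\subseteq\mathrm{RQP}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The following statements are equivalent, with the same optimum: the instance with weights
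$w$ is $(\beta,\gamma)$-stable; the instance with weights $w/\beta$ is
$\beta\gamma$-stable; the instance with weights $\gamma w$ is $(\beta\gamma,1)$-stable.
Denominators can be cleared by scaling all costs and weights together. If
$\beta\gamma<2$, apply Theorem~\ref{thm:hard} to the second form. If $\beta\gamma\ge2$, the
third form is $(2,1)$-stable. By \cite[Theorem 1]{LSV18}, the optimum of its LP relaxation
is then integral, so solving the LP gives $g^*$.
\end{proof}

\section{Conclusion}

We showed that stability $2$, at which LP relaxations and graph cuts become exact for
Potts models, is the point where efficient exact inference first becomes possible. For
potentials of order $r$ the corresponding point is $r$.

Several questions remain. Does Theorem~\ref{thm:hard} hold assuming only
$\mathrm{NP}\ne\mathrm{RP}$? Our argument would need a polynomial-size game that keeps
both the distance property (G2) and the relative soundness (G4), and a smaller set of
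sites. What is the threshold for a fixed number of labels? Finally, the standard
reduction to Multiway Cut turns node costs into edges that can be perturbed, so our lower
bound does not carry over. It would be interesting to determine the threshold for that
problem as well.

\end{document}
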